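\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{caption}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Free}{\textbf{Free}}
\newcommand{\Cover}{\textbf{Cover}}
\newcommand{\Bound}{\textbf{Bound}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{Privately Beating Greedy Matching in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the size of a maximum matching can be estimated, with or without differential privacy, in time nearly linear in the number $n$ of vertices. Simulating the greedy algorithm gives a factor of about $2$ in time $\Ot(n)$. In time $n^{1+\delta}$, for small $\delta$, the best known factor is $2-2^{-O(1/\delta)}$, due to Behnezhad, Roghani, Rubinstein and Saberi (SODA 2023).

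Our main result improves the advantage over greedy exponentially: we obtain a factor of $2-\Omega(\delta^2)$ in time $\Ot(n^{1+\delta})$, on all graphs and for all $1/\log n\le\delta\le 1$. In particular, time $\Ot(n)$ suffices for a factor of $2-\Omega(1/\log^2 n)$. The algorithm can be made $\eps$-node differentially private, at the price of an additive error $O(\log^2 n/\eps)$ and a factor $\Ot(1/\eps)$ in time. On bipartite graphs we get ratios arbitrarily close to $\frac12+\frac{1}{2(2k+1)^2}$ in time $\Ot(n^{1+1/k})$, and the same factor for minimum vertex cover.

The algorithm does not search for augmenting paths. It builds a small fractional vertex cover by running greedy on a slightly unbalanced copy of the graph and undoing one side of a short stretch of its decisions.
\end{abstract}

\section{Introduction}

A graph that records relationships between people is often both too large to read and too sensitive to publish. One then wants to estimate its parameters from a few queries, in a way that reveals little about any individual. Differential privacy~\cite{DMNS} makes the second requirement precise.

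\begin{definition}[Node differential privacy]
Two graphs on a vertex set $V$ \emph{agree outside} $X\subseteq V$ if they have the same edges among $V\setminus X$. They are \emph{node-neighbors} if they agree outside a single vertex. An algorithm $\mathcal A$ is \emph{$\eps$-node-DP} if $\Pr[\mathcal A(G)\in \mathcal S]\le e^{\eps}\Pr[\mathcal A(G')\in \mathcal S]$ for all node-neighbors $G,G'$ and all sets $\mathcal S$ of outputs.
\end{definition}

Node privacy implies edge privacy. Its algorithmic study goes back to~\cite{BBDS,KNRS}, where the whole graph is read. Blocki, Grigorescu and Mukherjee~\cite{BGM} began a systematic study of private graph algorithms that run in sublinear time. Among other results, they estimated the size of a maximum matching node-privately, within a factor $2$ and an additive $\rho n$, in time nearly linear in the average degree. They listed better approximations for matching as an open problem.

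Later work showed how to make an estimator private whenever its error can be tuned to be arbitrarily small~\cite{BGMZ,Tetek}. For matching, this gives near-exact private estimates when the degree is small. It does not help in time nearly linear in the degree, because there the obstacle is not privacy. The factor $2$ comes from the greedy algorithm, and even non-private algorithms are only known to improve on it by an exponentially small amount. Our work addresses this obstacle, for private and non-private algorithms at once.

\subsection{Our Results}

The input is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and average degree $\bar d$. We write $\mu=\mu(G)$ for the size of a maximum matching. In the \emph{list model} an algorithm may ask for the degree or the $i$-th neighbor of a vertex. In the \emph{matrix model} it may ask whether a pair is an edge. The algorithm is given a bound $\Delta\le n$ on the maximum degree. This bound affects only the running time: accuracy and privacy hold without it, and $\Delta=n$ is always allowed.

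A number $\hat\mu$ is an \emph{$(\alpha,\eta)$-approximation} to $\mu$ if $\mu/\alpha-\eta\le\hat\mu\le\mu$. For the minimum vertex cover size $\tau$ we require $\tau\le\hat\tau\le\alpha\tau+\eta$. The notation $\Ot$ hides powers of $\log n$. We assume that $n$ exceeds an absolute constant, and that exponential and Laplace variables can be sampled and handled at unit cost. As in~\cite{BGM}, privacy concerns the output and not the running time.

\subsubsection{Approximating the Size of a Maximum Matching}

\begin{theorem}\label{thm:general}
Let $1\le k\le\log_2 n$ be an integer, let $0<\eps\le1$, and put $\alpha=2-\frac{1}{300k^2}$. There are algorithms for $\mu(G)$ with the following guarantees, each holding with probability at least $1-n^{-2}$.
\begin{enumerate}[nolistsep]
\item\label{it:plain} An $(\alpha,0)$-approximation in expected time $\Ot(n+\Delta^{1+1/k})$ in the list model.
\item\label{it:mult} An $\eps$-node-DP $(\alpha,O(\log^2 n/\eps))$-approximation in expected time $\Ot(n+\Delta^{1+1/k}/\eps)$ in the list model.
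\item\label{it:add} An $\eps$-node-DP $(\alpha,\rho n)$-approximation, for any $\rho<1$ with $\rho n\ge c_0\log n/\eps$, where $c_0$ is an absolute constant. The expected time is $\Ot\big((1+\bar d\Delta^{1/k})/(\eps\rho)\big)$ in the list model and $\Ot\big(n^{1+1/k}/(\eps\rho)\big)$ in the matrix model.
\end{enumerate}
\end{theorem}

Taking $k=\lfloor\log_2 n\rfloor$ in the first item gives an approximation ratio of $\frac12+\Omega(1/\log^2 n)$ in time $\Ot(n)$.

Estimating $\mu$ in sublinear time was first considered by Parnas and Ron~\cite{PR}. Nguyen and Onak~\cite{NO} proposed simulating randomized greedy locally, and Yoshida, Yamamoto and Ito~\cite{YYI} bounded the average cost of the simulation. Behnezhad~\cite{Beh} then obtained ratios arbitrarily close to $\frac12$ in time $\Ot(n)$. Behnezhad, Roghani, Rubinstein and Saberi~\cite{BRRS} were the first to beat $\frac12$ on all graphs in subquadratic time. They achieve $\frac12+2^{-O(k)}$ in time $\Ot(n+\Delta^{1+1/k})$, with additive versions in both models. Theorem~\ref{thm:general} replaces $2^{-O(k)}$ by $\Omega(1/k^2)$. Equivalently, an advantage $g$ over $\frac12$ now costs time $\Ot(n^{1+O(\sqrt g)})$ in place of $n^{1+O(1/\log(1/g))}$.

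Larger ratios are known with much more time. Mahabadi, Roghani and Tarnawski~\cite{MRT} obtain $0.5109$ in time $\Ot(n^{1.5})$. Ratios close to $\frac23$, and then close to $1$ with additive error, are achieved in slightly subquadratic time~\cite{BRR,BKSa,BKSb}. On bipartite graphs, Cohen and Roghani~\cite{CR} achieve additive error $\rho n$ with $\Delta^{O(1/\rho)}$ queries. None of these results applies when the exponent is close to $1$.

\subsubsection{Approximating Matching and Vertex Cover in Bipartite Graphs}

On bipartite graphs the constant is much better. Throughout, let
\[
\alpha_k=\frac{2(2k+1)^2}{(2k+1)^2+1},\qquad\text{so that}\qquad \frac1{\alpha_k}=\frac12+\frac1{2(2k+1)^2}.
\]

\begin{theorem}\label{thm:bipartite}
For every $0<\gamma<1$, Theorem~\ref{thm:general} holds on bipartite graphs with $\alpha=\alpha_k+\gamma$ and an extra factor $1/\gamma^2$ in the running times. The same is true for the minimum vertex cover size. The private algorithms are private on all graphs.
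\end{theorem}

For example, we get ratios arbitrarily close to $0.52$ in time $\Ot(n^{1.5})$, and to $5/9$ in time $\Ot(n+\Delta^2)$. Some restriction is necessary for vertex cover. On general graphs of constant degree, a constant factor below $2$ with small additive error needs $\Omega(\sqrt n)$ queries, by a result of Trevisan included in~\cite{PR}.

\subsection{Organization}
Section~\ref{sec:tool} states three properties of the greedy process, which are proved in Appendix~\ref{app:greedy}. Section~\ref{sec:overview} describes the algorithms. We analyze privacy in Section~\ref{sec:privacy}, collect some facts in Section~\ref{sec:prelim}, and analyze accuracy and running time in Sections~\ref{sec:accuracy} and~\ref{sec:time}. Section~\ref{sec:proofs} proves the two theorems, and Section~\ref{sec:open} lists open questions.

\subsection{The Greedy Process as a Tool in Privacy and Query Analysis}\label{sec:tool}

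{\bf Background and Motivation.} Our algorithms feed the state of one greedy run into another. For this we need more than the average cost of simulating greedy. We need to know that expensive vertices are not visited too often, and that the state is stable at every moment. Both are easiest to see in continuous time.

\begin{definition}[Greedy process]
Let $H$ be a graph and let $Q_0\subseteq V(H)$ be a set of \emph{free} vertices. Each edge carries an independent Poisson clock of rate $1$. When an edge rings while both endpoints are free, it is \emph{matched} and its endpoints stop being free. Let $Q_t$ be the set of free vertices at time $t$. For every vertex $x$, free or not, let $d_x(t)$ be the number of neighbors of $x$ in $Q_t$.
\end{definition}

The first lemma extends the sensitivity bound for greedy matching in~\cite{BGM}. The second is a standard property of randomized greedy.

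\begin{lemma}[Stability]\label{lem:stable}
Let $H,H'$ agree outside $X$. Run the process on them from $Q_0$ and $Q_0'$, using the same clock on each common edge. Then $|Q_t\triangle Q_t'|\le|Q_0\triangle Q_0'|+2|X|$ for all $t$.
\end{lemma}

\begin{lemma}[Sparsity]\label{lem:sparse}
Fix $t,\lambda>0$. With probability at least $1-|V(H)|e^{-\lambda}$, every $x\in Q_t$ has $d_x(t)\le\lambda/t$.
\end{lemma}

{\bf Local simulation.} The usual recursive oracle~\cite{NO,YYI,Beh} determines the state of one vertex.

\begin{center}
\fbox{\parbox{0.96\textwidth}{
$\Free(x,t)$ decides whether $x$ is free just before time $t$.
\begin{enumerate}[nolistsep]
\item If $x\notin Q_0$, return False.
\item Scan the rings before time $t$ on edges at $x$, in order of time. For a ring of $\{x,h\}$ at time $s$: if $\Free(h,s)$, then $x$ is matched at time $s$; return False.
\item Return True.
\end{enumerate}}}
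\captionof{algorithm}{The oracle \Free}\label{alg:free}
\end{center}

Fix nonnegative \emph{entry costs} $\kappa_x$ and \emph{scanning rates} $r_x$. A call at $x$ pays $\kappa_x$, pays $r_x$ per unit of time scanned, and pays for its recursive calls. Let $W_x(t)$ be the cost of simulating $x$ through time $t$. Thus $W_x(0)=\kappa_x$. While $x$ is free, $W_x$ grows at rate $r_x$, and it jumps by $W_h(s^-)$ when an edge $\{x,h\}$ rings at time $s$. Once $x$ is not free, $W_x$ is constant.

\begin{lemma}[Cost]\label{lem:cost}
Let $S(t)=\sum_xW_x(t)$, $\Phi(t)=\sum_xW_x(t)\,d_x(t)$ and $R=\sum_xr_x$. For all $t$,
\[
\E\,\Phi(t)\le\Phi(0)+R\qquad\text{and}\qquad \E\,S(t)\le S(0)+t\,(\Phi(0)+2R).
\]
\end{lemma}

This is a weighted form of the average-case bounds of~\cite{YYI,Beh}. Its proof is a martingale argument in the style of Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM}.

{\bf How we use these lemmas.} Lemma~\ref{lem:stable} bounds the coupled global sensitivity of our estimator. In Lemma~\ref{lem:cost}, the entry cost of one run will be the cost of querying the previous run. The bound on $\Phi$ for the previous run, together with Lemma~\ref{lem:sparse}, then controls $\Phi(0)$ for the next.

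\subsection{Technical Overview}\label{sec:overview}

{\bf The algorithm of~\cite{BRRS} and its exponential loss.} Divide the time axis of greedy into $k$ windows whose endpoints grow by a factor $\Delta^{1/k}$. A vertex that is free at the start of a window has few free neighbors. One can therefore afford to simulate all of them to the end of the window, at an overhead of about $\Delta^{1/k}$. We borrow this idea from~\cite{BRRS}, where it is used to look for augmenting paths of length three.

The difficulty with augmenting paths is that a vertex that is free at the end of a window may be matched later, which destroys the path. Roughly speaking, one needs a window that outweighs all later windows together by a constant factor. Such a window may hold only a $2^{-\Theta(k)}$ fraction of the matching.

{\bf Improving the cover.} An estimator need not find a larger matching. It can equally well find a smaller upper bound. A \emph{fractional vertex cover} is a vector $y\in[0,1]^V$ with $y_u+y_v\ge1$ on all edges. Write $|y|=\sum_vy_v$, and let $\tau^*(G)$ be the minimum of $|y|$. Always $\mu\le\tau^*$.

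Greedy builds a cover by taking both endpoints of each matched edge. Suppose that for the edges matched in one window we keep just one endpoint, release the other, and resume. The result is still a cover, whatever happens later. It is smaller if the endpoint we keep belongs to an optimal cover more often than the endpoint we release. But the two endpoints look alike.

{\bf Making the endpoints differ.} Give each vertex $A=k+1$ \emph{left units} of weight $1/(2A)$ and $B=k$ \emph{right units} of weight $1/(2B)$. Let $\beta=A+B$, and run greedy between left and right units. Unequal capacities are familiar from the search for augmenting paths~\cite{BRRS}; here they serve to create a bias.

For intuition, suppose there is an optimal integral cover, of size $C$. It owns $AC$ left units and $BC$ right units. Each matched edge uses one of these and adds weight $\beta/(2AB)$. In the worst case there are $\beta C$ matched edges, of total weight $2C+C/(2AB)$. So the imbalance costs only $C/(2AB)$.

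In that worst case, however, only a $B/\beta$ fraction of the right endpoints belong to the optimal cover. Releasing a right endpoint saves $1/(2B)$. It allows one more matched edge with frequency $B/\beta$, which costs $1/(2A)$ on average. The net saving is $1/(2AB)$ per edge. An average window contains $\beta C/k>2C$ edges, so the saving exceeds the cost of the imbalance by $\Omega(C/k^2)$. No window has to dominate the others.

Algorithm~\ref{alg:cover} averages over all choices of the window. We fix $\lambda=c\ln n$ for a sufficiently large absolute constant $c$, and $T=2\lambda$.

\begin{center}
\fbox{\parbox{0.96\textwidth}{
$\Cover_k(G)$ defines a vector $y\in[0,1]^V$. Let $A=k+1$, $B=k$, $\beta=2k+1$.
\begin{enumerate}[nolistsep]
\item The graph $\hat G$ has $A$ left units and $B$ right units for each $v\in V$. Join each left unit of $u$ to each right unit of $v$ whenever $u$ and $v$ are adjacent in $G$. For a set $D$ of units, put
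\[
y[D]_v=\frac{\#\{\text{left units of $v$ in $D$}\}}{2A}+\frac{\#\{\text{right units of $v$ in $D$}\}}{2B}.
\]
\item Let $t_0=0$ and $t_i=T\Delta^{i/k-1}$ for $1\le i\le k$. \emph{Window $i$} is the interval $(t_{i-1},t_i]$.
\item \emph{Base run.} Run greedy on $\hat G$ until time $T$, with all units free initially. Let $Q_t$ be its free set, and let $D_0$ be the complement of $Q_T$.
\item \emph{Restart $i$}, for $1\le i\le k$. Run greedy on $\hat G$ for time $T$ with new clocks. The initially free units are the left units in $Q_{t_i}$ and the right units in $Q_{t_{i-1}}$. Let $D_i$ be the set of units that are not free at the end.
\item Return $y=\frac{2}{\beta^2+1}\big(A\,y[D_0]+\beta\sum_{i=1}^ky[D_i]\big)$.
\end{enumerate}}}
\captionof{algorithm}{\Cover}\label{alg:cover}
\end{center}

Since $2A+2k\beta=\beta^2+1$, the vector $y$ is a convex combination of the $y[D_i]$. Note that $\Cover_1$ does not use $\Delta$.

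{\bf General graphs.} We will show that $\mu\le|y|\le\alpha_k\tau^*$, which settles the bipartite case. In general $\tau^*$ can exceed $\mu$ because of small odd components in the Tutte--Berge formula. Such a component has few edges, so greedy on $G$ rarely matches an edge inside it early. Hence, if $\tau^*$ is noticeably larger than $\mu$, the early part of the greedy matching is noticeably short of maximum. The graph that remains after the early part has polylogarithmic degree, and on it we can afford to beat the factor $2$ by a constant. Algorithm~\ref{alg:bound} mixes the two resulting upper bounds.

\begin{center}
\fbox{\parbox{0.96\textwidth}{
$\Bound_k(G)$ defines a vector $z\in[0,1]^V$. All runs use independent clocks.
\begin{enumerate}[nolistsep]
\item Let $y=\Cover_k(G)$.
\item \emph{Plain run.} Run greedy on $G$ until time $T$, with all vertices free initially. Let $t_*=1/(400\beta^2)$. A vertex is \emph{early} if it is matched by time $t_*$, \emph{late} if it is matched afterwards, and \emph{unmatched} otherwise.
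\item Let $\Gamma$ be the graph on $V$ formed by the edges of $G$ between a late and an unmatched vertex. Let $y^\Gamma=\Cover_1(\Gamma)$.
\item Let $y'=\one_{\rm early}+\frac12(\one_{\rm late}+y^\Gamma)$. Return $z=(y+20y')/21$.
\end{enumerate}}}
\captionof{algorithm}{\Bound}\label{alg:bound}
\end{center}

Early vertices are isolated in $\Gamma$, so $y^\Gamma$ vanishes on them and $y'\in[0,1]^V$.

{\bf The differentially-private algorithm.} These vectors are never computed in full. We evaluate sampled coordinates with the oracle \Free\ and add noise. For Theorem~\ref{thm:general} we use $z=\Bound_k(G)$ and $\alpha_0=2-1/(210k^2)$. For Theorem~\ref{thm:bipartite} we use $z=\Cover_k(G)$ and $\alpha_0=\alpha_k$.

\begin{center}
\fbox{\parbox{0.96\textwidth}{
\textbf{Main DP Algorithm} takes parameters $\eps,\rho,\gamma$. Let $J=\Theta(\log n)$ be odd, and let $s=\min\{n,\lceil540J/(\gamma\rho\eps)\rceil\}$.
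\begin{enumerate}[nolistsep]
\item Repeat $J$ times, with new clocks each time: choose a uniformly random set $P$ of $s$ vertices and compute
\[
Z=\frac ns\sum_{v\in P}z_v+\Lap\Big(\frac{27nJ}{s\eps}\Big).
\]
\item Let $\tilde Z$ be the median of the $J$ values. Return $\hat\mu=(\tilde Z-\rho n/2)/(\alpha_0(1+\gamma))$.
\end{enumerate}}}
\captionof{algorithm}{Main DP Algorithm}\label{alg:main}
\end{center}

Here $\Lap(b)$ has density $e^{-|x|/b}/(2b)$.

\section{Privacy Analysis of Theorems~\ref{thm:general} and~\ref{thm:bipartite}}\label{sec:privacy}

We use the Laplace mechanism for coupled global sensitivity.

\begin{fact}[\cite{BGM}]\label{fact:cgs}
Let $\mathcal A$ be a randomized real-valued algorithm. Suppose that for all node-neighbors $G,G'$ there is a coupling under which $|\mathcal A(G)-\mathcal A(G')|\le L$ with probability $1$. Then $\mathcal A(G)+\Lap(L/\eps)$ is $\eps$-node-DP.
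\end{fact}

\begin{lemma}\label{lem:privacy}
With either choice of $z$, Algorithm~\ref{alg:main} is $\eps$-node-DP on all graphs.
\end{lemma}
\begin{proof}
In every run, attach a clock to each pair of units or vertices, whether or not it is an edge. Use the same clocks for both inputs.

First let two inputs to $\Cover_k$ agree outside $b$ vertices. Their unit graphs agree outside $b\beta$ units. By Lemma~\ref{lem:stable}, the free sets of the base runs differ in at most $2b\beta$ units at all times. So the initial sets of restart $i$ differ in at most $4b\beta$ units, and the final sets differ in at most $6b\beta$. Each unit has weight at most $1/(2k)$, and $\beta\le3k$. Hence the outputs of $\Cover_k$ are at $\ell_1$-distance at most $9b$.

Now run $\Bound_k$ on node-neighbors. The free sets of the plain runs differ in at most two vertices at time $t_*$, and in at most two at time $T$. So at most four vertices change class, and the two graphs $\Gamma$ agree outside five vertices. Thus $y'$ changes by at most $4+45/2<27$ in $\ell_1$, and $y$ by at most $9$.

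In both cases $z$ changes by at most $27$. With the same sample $P$, the quantity $\frac ns\sum_{v\in P}z_v$ changes by at most $27n/s$. By Fact~\ref{fact:cgs} each repetition is $(\eps/J)$-node-DP. The lemma follows by composition and post-processing.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We use two classical results; see~\cite{LP}.

\begin{fact}[K\H{o}nig]\label{fact:konig}
In a bipartite graph, $\mu=\tau^*=\tau$.
\end{fact}

\begin{fact}[Tutte--Berge]\label{fact:tb}
Every graph $G$ has a vertex set $U$ with $\mu(G)=|U|+\sum_K\lfloor|K|/2\rfloor$, where $K$ ranges over the components of $G-U$.
\end{fact}

Consider one execution of $\Cover_k$ or $\Bound_k$. Call a greedy run in it \emph{sparse} if the conclusion of Lemma~\ref{lem:sparse} holds at each of the times $t_1,\dots,t_k,t_*,T$. Let $\cE$ be the event that all runs are sparse. There are $O(k)$ runs, each on at most $\beta n$ vertices. So $\Pr[\cE]\ge1-n^{-c/2}$ when $c$ is large enough. Since $\lambda/T<1$, a sparse run ends with no edge between two free vertices.

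\section{Accuracy Analysis of Theorems~\ref{thm:general} and~\ref{thm:bipartite}}\label{sec:accuracy}

\subsection{The fractional cover}

The following lemma is the core of the paper.

\begin{lemma}\label{lem:cover}
For every graph $G$ and every outcome of the clocks, $y=\Cover_k(G)$ satisfies $|y|\le\alpha_k\tau^*(G)$. If all its runs are sparse, then $y$ is a fractional vertex cover of $G$.
\end{lemma}
\begin{proof}
Suppose all runs are sparse, so that each $D_i$ is a vertex cover of $\hat G$. Let $uv$ be an edge of $G$. The left units of $u$ and the right units of $v$ span a complete bipartite graph, so $D_i$ contains one of these two groups entirely. That group contributes $\frac12$ to $y[D_i]_u+y[D_i]_v$. The right units of $u$ and the left units of $v$ contribute another $\frac12$ in the same way. So each $y[D_i]$ is a fractional vertex cover, and so is their convex combination $y$.

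For the upper bound, take a minimum fractional vertex cover of $G$, of size $C=\tau^*(G)$. Give each unit the value of its vertex in this cover. The left units have total value $AC$ and the right units have total value $BC$. The two endpoints of any edge of $\hat G$ have total value at least $1$.

Let $F_i$ be the number of edges that the base run matches in window $i$, and let $F=\sum_iF_i$. Let $a_i$ be the total value of the left endpoints of these $F_i$ edges. The right endpoints of all $F$ edges have total value at most $BC$. Hence
\begin{equation}\label{eq:bias}
\sum_{i=1}^k a_i\ge F-BC.
\end{equation}

Let $N_i$ count the edges matched by the base run up to time $t_{i-1}$, together with those matched by restart $i$. These edges form a matching in $\hat G$. This matching avoids the left endpoints of window $i$, which are free at time $t_{i-1}$ but are excluded from the restart. All units together have value $\beta C$, so
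\begin{equation}\label{eq:restart}
N_i\le\beta C-a_i.
\end{equation}
Summing~\eqref{eq:restart} and using~\eqref{eq:bias} gives
\begin{equation}\label{eq:key}
F+\sum_{i=1}^kN_i\le(k\beta+B)\,C=2AB\,C.
\end{equation}

The set $D_0$ consists of the endpoints of $F$ edges. For $i\ge1$, the set $D_i$ consists of the endpoints of $N_i$ edges and of $F_i$ further left units. Therefore
\[
2AB\,|y[D_0]|=\beta F\qquad\text{and}\qquad 2AB\,|y[D_i]|=\beta N_i+BF_i .
\]
Using $A+B=\beta$ and then~\eqref{eq:key},
\[
A\,|y[D_0]|+\beta\sum_{i=1}^k|y[D_i]|=\frac{\beta^2}{2AB}\Big(F+\sum_{i=1}^kN_i\Big)\le\beta^2C .
\]
Thus $|y|\le2\beta^2C/(\beta^2+1)=\alpha_kC$.
\end{proof}

\subsection{General graphs}

\begin{lemma}\label{lem:bound}
For every graph $G$, with probability at least $0.98$ the vector $z=\Bound_k(G)$ satisfies
\[
\mu\le|z|\le\Big(2-\frac1{210k^2}\Big)\mu .
\]
\end{lemma}
\begin{proof}
Let $a$ and $\ell$ be the numbers of edges that the plain run matches by time $t_*$ and after it. Then $|y'|=2a+\ell+|y^\Gamma|/2$.

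{\bf Lower bound.} Assume $\cE$. Lemma~\ref{lem:cover} gives $|y|\ge\mu$ and $|y^\Gamma|\ge\mu(\Gamma)$. Fix a maximum matching of $G$. At most $2a$ of its edges touch an early vertex. No edge joins two unmatched vertices, so each remaining edge has two late endpoints or lies in $\Gamma$. Let there be $p$ edges of the first kind and $q$ of the second. Then $2p+q\le2\ell$ and $q\le\mu(\Gamma)$. Hence $\mu\le2a+p+q\le2a+\ell+\mu(\Gamma)/2\le|y'|$, and so $|z|\ge\mu$.

{\bf Upper bound.} Take $U$ from Fact~\ref{fact:tb}, and put $b=2\beta^2$. Call a component $K$ of $G-U$ \emph{small} if $|K|\le b$, and \emph{large} otherwise. Let $\nu=\sum_{K\text{ small}}\lfloor|K|/2\rfloor$.

Assign $1$ to the vertices of $U$, $\frac12$ to the vertices of components with at least two vertices, and $0$ to the rest. This is a fractional vertex cover. It exceeds $\mu$ by $\frac12$ for each odd component with at least three vertices. At most $\nu$ of these are small, and at most $2\mu/b$ are large. So $\tau^*\le(1+1/b)\mu+\nu/2$. By Lemma~\ref{lem:cover} and $\alpha_k<2$,
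\begin{equation}\label{eq:y}
|y|\le\alpha_k\Big(1+\frac1{2\beta^2}\Big)\mu+\nu=\Big(2-\frac1{\beta^2+1}\Big)\mu+\nu .
\end{equation}

A small component $K$ spans at most $b\lfloor|K|/2\rfloor$ edges. Let $X$ be the number of edges inside small components that ring by time $t_*$ in the plain run. Then $\E X\le t_*b\nu=\nu/200$. By Markov's inequality, $X\le\nu/2$ with probability at least $0.99$; assume this. An edge matched by time $t_*$ touches $U$, lies in a large component, or is counted by $X$. Hence
\[
a\le|U|+\sum_{K\text{ large}}\lfloor|K|/2\rfloor+X\le\mu-\nu/2 .
\]

The graph $\Gamma$ is bipartite and its edges avoid the early vertices. So $\tau^*(\Gamma)=\mu(\Gamma)\le\mu-a$. Also $\ell\le\mu-a$. Lemma~\ref{lem:cover} with $\alpha_1=1.8$ now gives
\begin{equation}\label{eq:yprime}
|y'|\le2a+1.9(\mu-a)=1.9\mu+0.1a\le2\mu-\nu/20 .
\end{equation}
In $|z|=(|y|+20|y'|)/21$, the terms in $\nu$ from~\eqref{eq:y} and~\eqref{eq:yprime} cancel. We obtain $|z|\le2\mu-\mu/(21(\beta^2+1))$. Finally, $\beta^2+1\le10k^2$.
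\end{proof}

\section{Running Time Analysis of Theorems~\ref{thm:general} and~\ref{thm:bipartite}}\label{sec:time}

Let $w_v=\deg(v)$ in the list model and $w_v=n$ in the matrix model. Put $w=\sum_vw_v$ and $\theta=\Delta^{1/k}$.

\begin{lemma}\label{lem:time}
Suppose $G$ has maximum degree at most $\Delta$, and let $z$ be $\Cover_k(G)$ or $\Bound_k(G)$. For a uniformly random set $P$ of $s$ vertices, the values $(z_v)_{v\in P}$ can be generated, with exactly the right joint distribution, in expected time $\Ot(s(1+\theta w/n))$.
\end{lemma}

\subsection{Implementing the oracle}

{\bf Caching.} For each run and each vertex $x$ visited in it, we store the time $\sigma_x$ up to which $x$ has been scanned, initially $0$. We also store the time at which $x$ was matched, if this has been found. A later call at $x$ is answered from this record or resumes the scan at $\sigma_x$.

{\bf Lazy clocks.} Rings are generated only when needed, as is usual for this oracle~\cite{Beh}. We maintain the following invariant. The rings of $\{x,h\}$ up to time $\max\{\sigma_x,\sigma_h\}$ are recorded at both endpoints, and its later rings are unexposed.

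To advance $\sigma_x$, generate \emph{proposals} at Poisson rate $r_x=\deg_H(x)$. Each proposal picks a uniform neighbor $h$ with one query. It becomes a ring if its time exceeds $\sigma_h$, and is discarded otherwise. We stop at the first new ring, the next recorded ring at $x$, or the time limit of the call, whichever comes first. By thinning, this exposes the clocks with the correct distribution.

In the matrix model, a proposal picks a uniform vertex of $G$, and a unit of it when $H=\hat G$. The rate $r_x$ is the number of possible choices, and proposals along non-edges are discarded. In both models, $r_x\le Aw_v$ if $x$ is a unit of $v$.

{\bf Charges.} By optional stopping, the expected number of proposals at $x$ is $r_x\E[\sigma_x]$, for the final value of $\sigma_x$. Define the \emph{charge} of an execution as the number of calls, plus $\sum_xr_x\sigma_x$ over all runs, plus the number of queries used to list neighborhoods explicitly. The expected running time is $\Ot(\text{expected charge})$. The charge has two upper bounds.
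\begin{itemize}[nolistsep]
\item Caching only removes work, so the charge is at most the uncached cost described by the functions $W_x$, with entry costs at least $1$.
\item With caching, each ring is processed at most twice. So the charge is at most $n^{O(1)}$ times one plus the number of rings before time $T$, with an exponent independent of $c$.
\end{itemize}
By the second bound and the Cauchy--Schwarz inequality, outcomes outside $\cE$ contribute $O(1)$ to the expected charge when $c$ is large enough. On $\cE$ we use the first bound.

\subsection{The cost of looking ahead}

For any run, let $d_{\max}(t')=\max_{x\in Q_{t'}}d_x(t')$. If $x\notin Q_{t'}$, then $W_x$ is constant after time $t'$. Therefore, for $t'\le t$,
\begin{equation}\label{eq:look}
\sum_xW_x(t)\,d_x(t')\le\Phi(t')+d_{\max}(t')\,\big(S(t)-S(0)\big).
\end{equation}

The next lemma allows access to the input to be expensive. We need this for $\Gamma$.

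\begin{lemma}\label{lem:covertime}
Let the input of $\Cover_k$ have maximum degree at most $\Delta$. Suppose that the first access to a vertex $v$ costs $\omega_v\ge1$, where the numbers $\omega_v$ are fixed in advance. Let $Y$ be the sum over $v\in V$ of the uncached costs of evaluating $y_v$. Then
\[
\E\big[Y\cdot\one\{\text{the base run is sparse}\}\big]=\Ot\Big(\sum_v\omega_v+\theta\sum_v\big(\omega_v\deg(v)+w_v\big)\Big).
\]
\end{lemma}
\begin{proof}
To evaluate $y_v$ we call $\Free(x,T)$ for each unit $x$ of $v$ in each run. So $Y$ is at most the sum of the quantities $S(T)$ of the $k+1$ runs.

{\bf The base run.} Give each unit of $v$ the entry cost $\omega_v$. Let $W,S,\Phi,R$ refer to this run. Then $S(0)=\beta\sum_v\omega_v$, and
\[
\Lambda:=\Phi(0)+R\le\beta^2\sum_v\big(\omega_v\deg(v)+w_v\big).
\]
Lemma~\ref{lem:cost} gives $\E\Phi(t)\le \Lambda$ and $\E[S(t)-S(0)]\le2\Lambda t$.

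Put $\Psi_i=\sum_xW_x(t_i)d_x(t_{i-1})$. If the base run is sparse and $i\ge2$, then $t_i\,d_{\max}(t_{i-1})\le\lambda t_i/t_{i-1}=\lambda\theta$. For $i=1$ we always have $t_1d_{\max}(0)\le t_1A\Delta=AT\theta$. So~\eqref{eq:look} gives
\begin{equation}\label{eq:psi}
\E\big[\Psi_i\cdot\one\{\text{the base run is sparse}\}\big]\le \Lambda+2\Lambda AT\theta .
\end{equation}

{\bf Restart $i$.} Condition on the clocks of the base run. A call at $x$ first tests whether $x$ is initially free. This takes one call to the base oracle, with time limit $t_i$ or $t_{i-1}$. So we may take the entry cost to be $1+W_x(t_i)\le2W_x(t_i)$.

The initial free set is contained in $Q_{t_{i-1}}$. Writing $S'$ and $\Phi'$ for the restart, we get $S'(0)\le2S(T)$ and $\Phi'(0)\le2\Psi_i$. Its clocks are independent of the base run, so Lemma~\ref{lem:cost} gives
\[
\E[S'(T)\mid\text{base run}]\le2S(T)+T(2\Psi_i+2R).
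\]
Now apply~\eqref{eq:psi} and sum over $i$. The factors $k$, $\beta$ and $T$ are all $O(\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Each vertex lies in $P$ with probability $s/n$. So it suffices to bound the total uncached cost of all $n$ coordinates by $\Ot(n+\theta w)$, in expectation on $\cE$. For $\Cover_k(G)$ this is Lemma~\ref{lem:covertime} with $\omega_v=1$.

It remains to treat $y'$. Let $W,S,\Phi,Q$ now refer to the plain run, with entry costs $1$ and rates $w_v$, so that $\Phi(0)+R\le2w$. One call $\Free(v,T)$ reveals the class of $v$. If $v$ is not early, we list its neighbors in $G$, find their classes, and store the adjacency list of $v$ in $\Gamma$. The first access to $v$ in $\Gamma$ thus costs at most
\[
\omega_v=W_v(T)+\one\{v\in Q_{t_*}\}\Big(w_v+\sum_{x:\,xv\in E}W_x(T)\Big).
\]
Summing over $v$,
\[
\sum_v\omega_v\le S(T)+w+\sum_xW_x(T)\,d_x(t_*).
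\]
If the plain run is sparse, then $d_{\max}(t_*)\le\lambda/t_*=\Ot(1)$. By~\eqref{eq:look} and Lemma~\ref{lem:cost}, the expectation of $\sum_v\omega_v$ on this event is $\Ot(n+w)$.

Condition on a sparse plain run. Then $\Gamma$ and the $\omega_v$ are fixed, and $\Gamma$ has maximum degree at most $\lambda/t_*$. Apply Lemma~\ref{lem:covertime} to $\Cover_1(\Gamma)$ in the list model, using the stored lists and this degree bound. The total cost of evaluating $y^\Gamma$ is $\Ot(\sum_v\omega_v)$ in expectation on $\cE$. This also covers the cost of finding the classes.
\end{proof}

\section{Proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:bipartite}}\label{sec:proofs}

We treat the two theorems together. Choose $z$ and $\alpha_0$ as stated before Algorithm~\ref{alg:main}. By Lemma~\ref{lem:bound}, or by Lemma~\ref{lem:cover} and Fact~\ref{fact:konig} for bipartite graphs,
\begin{equation}\label{eq:z}
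\Pr\big[\mu\le|z|\le\alpha_0\mu\big]\ge0.98 .
\end{equation}
Let $0<\gamma\le(2-\alpha_0)/10$. We prove the three items of Theorem~\ref{thm:general} with the factor $\alpha_0+10\gamma$, and with an extra $1/\gamma^2$ in the running time.

{\bf Additive error $\rho n$ (item~\ref{it:add}).} Run Algorithm~\ref{alg:main}, assuming $\rho n\ge540J/\eps$. It is private by Lemma~\ref{lem:privacy}. By Lemma~\ref{lem:time} its expected time is $\Ot(s(1+\theta w/n))$, where $s=\Ot(1/(\gamma\rho\eps))$. Here $w/n=\bar d$ in the list model and $w/n=n$ in the matrix model.

Consider one repetition, and fix $z$. The sample estimate has mean $|z|$ and variance at most $n|z|/s$. If $s=n$ it is exact. Otherwise, by Chebyshev's inequality, with probability at least $0.99$ its error is at most
\[
10\sqrt{n|z|/s}\le\gamma|z|+\frac{25n}{\gamma s}\le\gamma|z|+\frac{\rho n}4 .
\]
In both cases $s\ge540J/(\rho\eps)$. So the Laplace noise has scale at most $\rho n/20$, and it exceeds $\rho n/4$ in absolute value with probability at most $e^{-5}$. Together with~\eqref{eq:z}, this shows that with probability at least $0.96$,
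\[
(1-\gamma)\mu-\rho n/2\le Z\le(1+\gamma)\alpha_0\mu+\rho n/2 .
\]
For suitable $J=\Theta(\log n)$, the median satisfies these inequalities with probability at least $1-n^{-4}$. Then $\mu/\alpha'-\rho n\le\hat\mu\le\mu$, where
\[
\alpha'=\alpha_0\,\frac{1+\gamma}{1-\gamma}\le\alpha_0+5\gamma\le2 .
\]
We will also use that $1/\alpha'-\gamma\ge1/(\alpha_0+10\gamma)$.

{\bf No additive error (item~\ref{it:plain}).} The endpoints of a maximum matching cover all edges, so $m\le2\Delta\mu$. Read all degrees to find $m$, and output $0$ if $m=0$. Otherwise run Algorithm~\ref{alg:main} without noise, with $\eps=1$ and $\rho=\gamma m/(2\Delta n)$. The lower bound on $\rho n$ was needed only for the noise. Since $\rho n\le\gamma\mu$, we get $(1/\alpha'-\gamma)\mu\le\hat\mu\le\mu$. Since $s\le n$ and $s\bar d=\Ot(\Delta/\gamma^2)$, the expected time is $\Ot(n+\theta\Delta/\gamma^2)$.

{\bf Polylogarithmic additive error (item~\ref{it:mult}).} Put $\eps'=\eps/\lceil\log_2n\rceil$ and $\eta=540J/\eps'=O(\log^2n/\eps)$. For $\rho=\frac12,\frac14,\dots$, as long as $\rho n\ge\eta$, run Algorithm~\ref{alg:main} with privacy parameter $\eps'$ and new randomness. Stop and output $\hat\mu$ as soon as $\hat\mu\ge\rho n/\gamma$. If this never happens, output the last estimate, or $0$ if there was no round. There are at most $\log_2n$ rounds, so the algorithm is $\eps$-node-DP by composition.

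With probability at least $1-n^{-2}$, all rounds succeed. If we stop, then $\rho n\le\gamma\hat\mu\le\gamma\mu$, and so $\hat\mu\ge(1/\alpha'-\gamma)\mu$. If we do not stop, the last round has $\rho n<2\eta$. If there was no round, then $\mu\le n/2<\eta$. In every case the output is an $(\alpha_0+10\gamma,2\eta)$-approximation.

For the running time, each round costs $\Ot(n)$ if $m=0$, so assume $m>0$. A successful round with $\rho n\le\gamma\mu/4$ has $\hat\mu\ge\mu/4\ge\rho n/\gamma$, and therefore stops. All rounds up to the first one with $\rho n\le\gamma\mu/4$ have $\rho n>\gamma\mu/8$. Each of them takes expected time
\[
\Ot\Big(n+\frac{\theta m}{\gamma^2\eps\mu}\Big)=\Ot\Big(n+\frac{\theta\Delta}{\gamma^2\eps}\Big).
\]
Any later round is reached with probability at most $n^{-4}$, and then takes expected time $\Ot(n^3)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\alpha_0=2-1/(210k^2)$ and $\gamma=1/(10^4k^2)$. Then $\alpha_0+10\gamma\le2-1/(300k^2)$ and $1/\gamma^2=\Ot(1)$.
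\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Take $\alpha_0=\alpha_k$, and apply the above with $\min\{\gamma,2-\alpha_k\}/10$ in place of $\gamma$. Note that $2-\alpha_k=\Omega(1/k^2)$. This proves the claim for matching.

In each item the additive error is a known number $\eta'$, and the factor $\alpha'':=\min\{\alpha_k+\gamma,2\}$ is attained. Since $\tau=\mu$, the value $\alpha''(\hat\mu+\eta')$ is an $(\alpha'',2\eta')$-approximation to $\tau$. In item~\ref{it:add} we halve $\rho$ first.
\end{proof}

\section{Conclusions and open questions}\label{sec:open}

We have shown that an exponent of $1+\delta$ buys an advantage of $\Omega(\delta^2)$ over greedy matching, and that node privacy adds little to the cost. The gain comes from a bias between the two endpoints of a matched edge. A small imbalance in capacities creates this bias to first order, while it enlarges the greedy cover only to second order.

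{\bf The best exponent.} We prove no lower bounds, and we do not claim that $\delta^2$ is optimal. Our algorithm uses one window at a time, because looking ahead in consecutive windows multiplies the overheads. Can several windows be used for the price of one?

{\bf Odd components.} Our constant for general graphs is much worse than the one for bipartite graphs. Is the factor $\alpha_k$ achievable on all graphs in the same time?

{\bf Other settings.} Our running times hold in expectation, and it would be useful to have worst-case bounds under pure privacy. It is also natural to ask whether the method extends to weighted matching.

\appendix
\section{Properties of the Greedy Process}\label{app:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Consider the potential
\[
|(Q_t\triangle Q'_t)\setminus X|+|Q_t\cap X|+|Q'_t\cap X| .
\]
It is at least $|Q_t\triangle Q'_t|$, and initially it is at most $|Q_0\triangle Q'_0|+2|X|$. We show that it never increases. This is clear when both processes match the same edge. Suppose only the first process matches an edge; the other case is symmetric. Then some endpoint lies in $X$ or is free only in the first process. Removing that endpoint from $Q_t$ lowers the potential by $1$. Removing the other endpoint raises it by at most $1$.
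\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
A free vertex $x$ is matched at rate $d_x(t)$. Hence $\one\{x\in Q_t\}\exp(\int_0^td_x(s)\,ds)$ is a martingale with mean at most $1$. The function $d_x$ is nonincreasing. So if $x\in Q_t$ and $d_x(t)>\lambda/t$, this martingale exceeds $e^\lambda$ at time $t$. Apply Markov's inequality and a union bound over $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
On a bounded time interval, each $W_x$ is at most a constant times $2$ to the power of the number of rings. So all quantities below are integrable, and we may compute expectations by integrating drifts. We omit the time argument and write $\Sigma_x$ for the sum of $W_h$ over the neighbors $h$ of $x$.

Suppose a ring changes $W,d$ to $W^+,d^+$. Since $W^+\ge W$ and $d^+\le d$, the change in $\Phi$ is at most
\[
\sum_x(W_x^+-W_x)\,d_x+\sum_xW_x\,(d_x^+-d_x).
\]
For a free vertex $x$, the edge $\{x,h\}$ rings at rate $1$ and adds $W_h$ to $W_x$. So the first sum contributes $\sum_{x\in Q}d_x\Sigma_x$ to the drift. A free vertex $x$ is matched at rate $d_x$, and this lowers $d_h$ by one for each of its neighbors $h$. So the second sum contributes $-\sum_{x\in Q}d_x\Sigma_x$. The two contributions cancel.

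Only the continuous growth of the $W_x$ remains, so the drift of $\Phi$ is at most $\sum_{x\in Q}r_xd_x$. Moreover,
\[
\E\int_0^t\one\{x\in Q_s\}\,d_x(s)\,ds=\Pr[x\text{ is matched by time }t]\le1 .
\]
This proves $\E\Phi(t)\le\Phi(0)+R$.

The drift of $S$ is $\sum_{x\in Q}(r_x+\Sigma_x)$. Since $\sum_{x\in Q}\Sigma_x=\sum_hW_hd_h=\Phi$, this drift is at most $R+\Phi$. Its expectation is at most $\Phi(0)+2R$ at all times, and integrating gives the second bound.
\end{proof}

\end{document}
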